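\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\title[Optimal averaging measures: a short proof]{Optimal averaging measures in a Fourier uncertainty principle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Saucedo and Tikhonov that identifies extremizers of the inequality
$$\norm{\widehat\mu(\xi)|\xi|^\beta}_\infty^\alpha\Big(\int|x|^\alpha d\mu\Big)^\beta\geq C\norm{\mu}_{TV}^{\alpha+\beta},\qquad \mu\geq0,$$
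in dimensions one and three. Three of its four cases follow from $\operatorname{dist}(x,4\Z)\leq|x|$, and the fourth from Rolle's theorem. For $0<\beta<1$ we also obtain the exact range of $\alpha$ in which the sphere in $\R^3$ is extremal.
\end{abstract}
\maketitle

\section{Introduction and main results}

Steinerberger \cite{St} asked which convolution kernel of a prescribed scale produces the smoothest averages. If scale is measured by the moment of order $\alpha$, and smoothness by the $L^2$ norm of $\beta$ derivatives, the best kernels are the extremizers of
\begin{equation}\label{eq:unc}
\norm{\widehat\mu(\xi)|\xi|^\beta}_\infty^\alpha\Big(\int|x|^\alpha d\mu\Big)^\beta\geq C\norm{\mu}_{TV}^{\alpha+\beta}
\end{equation}
among finite non-negative measures on $\R^d$. For $d=\beta=1$ and $\alpha\in\{2,\dots,6\}$, he showed that the indicator of an interval is a local extremizer. A sign condition arising in his argument was later verified by Cho and Park \cite{CP}. For discrete versions of the problem, see \cite{KS,Ri,GGM}.

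Saucedo and Tikhonov \cite{ST} proved that the interval is a global extremizer for every $\alpha\geq2$, and found extremizers in three further cases. They establish a duality lemma and check its hypotheses on a separate test function in each case. Three of the cases need their own Fourier expansions. The fourth needs an appendix, which follows the signs of derivatives up to order five and uses estimates for Bernoulli numbers.

In this note we derive the whole theorem from two elementary inequalities. We know of no earlier proof other than that of \cite{ST}.

\vspace{0.4cm}
{\it Notation and definitions.}

We use the normalization $\widehat\mu(\xi)=\int e^{-2\pi i\langle x,\xi\rangle}d\mu(x)$, and identify a function $f$ with the measure $f\,dx$.

\begin{definition}
For $\alpha,\beta>0$ and a finite non-negative measure $\mu\neq0$ on $\R^d$, put
$$C_{\alpha,\beta,d}(\mu)=\norm{\widehat\mu(\xi)|\xi|^\beta}_\infty^\alpha\Big(\int|x|^\alpha d\mu\Big)^\beta\norm{\mu}_{TV}^{-\alpha-\beta},$$
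with the value $\infty$ when the first factor is infinite. The infimum over $\mu$ is denoted by $C^*_{\alpha,\beta,d}$, and a measure attaining it is called an extremizer.
\end{definition}

This quantity is unchanged when $\mu$ is dilated or multiplied by a positive constant. We may therefore take $\mu$ to be the law of a random vector $X$. Write
$$\varphi_X(t)=\E e^{i\langle t,X\rangle},\qquad K(X)=\sup_t|t|^\beta|\varphi_X(t)|\in(0,\infty],$$
so that
\begin{equation}\label{eq:C}
C_{\alpha,\beta,d}(\mu)=(2\pi)^{-\alpha\beta}K(X)^\alpha\big(\E|X|^\alpha\big)^\beta .
\end{equation}
Since $K(cX)=c^{-\beta}K(X)$, a vector $Y$ with $K(Y)<\infty$ is an extremizer if and only if, for all $X$,
\begin{equation}\label{eq:crit}
K(X)\leq K(Y)\quad\Longrightarrow\quad\E|X|^\alpha\geq\E|Y|^\alpha .
\end{equation}

Throughout, $U$ is uniform on $[-1,1]$, $\Theta$ is uniform on $\mathbb S^{d-1}$, and $S(t)=\varphi_U(t)=(\sin t)/t$. For $d=3$, Archimedes' theorem says that $\langle x,\Theta\rangle$ has the law of $|x|U$. Hence
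\begin{equation}\label{eq:arch}
\E|\langle x,\Theta\rangle|=\tfrac12|x|,\qquad\E e^{i\langle x,\Theta\rangle}=S(|x|),\qquad x\in\R^3 .
\end{equation}

The function $t\cot t$ decreases strictly from $1$ to $0$ on $(0,\frac\pi2]$. For $0<\beta\leq1$ we can thus define $a=2\pi\lambda_\beta\in(0,\frac\pi2]$ and $\gamma=\gamma_\beta$ by
\begin{equation}\label{eq:gamma}
a\cot a=1-\beta,\qquad\gamma=\frac{\sin a-a\cos a}{a-\sin a}.
\end{equation}
In particular, $\lambda_1=\frac14$ and $\gamma_1=(\frac\pi2-1)^{-1}$.

\vspace{0.4cm}
{\it Main results.}

The following is \cite[Theorem 1.4]{ST}, with a larger range in item (4).

\begin{theorem}\label{th:main}
The constant $C^*_{\alpha,\beta,d}$ takes the following values.
\begin{enumerate}
\item For $\alpha\geq2$, $C^*_{\alpha,1,1}=\frac1{(2\pi)^\alpha(\alpha+1)}$, attained by $f_1=\mathbf 1_{[-\frac12,\frac12]}$.
\item $C^*_{1,2,1}=\frac1{9\pi^2}$, attained by $f_2(x)=(1-|x|)_+$.
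\item $C^*_{1,2,3}=\frac4{9\pi^2}$, attained by $f_3(x)=|x|^{-1}\mathbf 1_{[0,1]}(|x|)$.
\item For $0<\beta\leq1$ and $\alpha\geq\gamma_\beta$,
$$C^*_{\alpha,\beta,3}=\bigg(\frac{\sin2\pi\lambda_\beta}{2\pi\lambda_\beta^{1-\beta}}\bigg)^\alpha,$$
attained by the surface measure of $\mathbb S^2$. As $\gamma_\beta<2$, this covers all $\alpha\geq2$ when $\beta<1$, and all $\alpha\geq(\frac\pi2-1)^{-1}$ when $\beta=1$.
\end{enumerate}
\end{theorem}

The proof rests on three observations.
\begin{itemize}
\item Items (1) and (2) are instances of one inequality for the truncated moments $\E(|X|-y)_+$.
\item Item (3) is item (2) applied to one-dimensional projections.
\item Item (4) needs to be proved only for $\alpha=\gamma_\beta$. For that exponent the required inequality says that $x^{-\gamma}(1-S(x))$ is largest at $x=a$, and the derivative that decides this factors.
\end{itemize}

The strategy of bounding $|x|^\alpha$ from below by a superposition of cosines, and the choice of frequencies, come from \cite{St,ST}. The triangle wave is the test function of \cite{ST} for item (2). The minorants implicit in our proofs of items (1) and (4) also have the form used there; what changes is how they are obtained and verified. The sign argument for cosine coefficients of an increasing function in item (1) goes back to P\'olya \cite{Po}; see also \cite{CP}.

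We also give a shorter proof of the other main result of Saucedo and Tikhonov, \cite[Theorem 1.5]{ST}, which can be stated as follows.

\begin{theorem}\label{th:structure}
Let $\alpha,\beta>0$, let $\mu^*$ be a radial extremizer, and let $\Lambda$ be the set where $|\widehat{\mu^*}(\xi)||\xi|^\beta$ attains its supremum.
\begin{enumerate}
\item If $\beta\leq\frac{d-1}2$, then $\mu^*$ has compact support.
\item If $\Lambda$ is bounded or empty, then $\beta\leq\frac{d-1}2$ and $\mu^*$ is a finite sum of uniform measures on spheres centered at the origin.
\end{enumerate}
\end{theorem}

\vspace{0.2cm}
{\it Structure of the paper.}
Section \ref{sec2} contains the complete proof of Theorem \ref{th:main}. The remaining sections are not needed for it. Section \ref{sec3} proves Theorem \ref{th:structure}, and Section \ref{sec4} shows that the threshold $\gamma_\beta$ is sharp for $\beta<1$. No result of \cite{ST} is used.

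\section{Proof of Theorem \ref{th:main}}\label{sec2}

In each case we verify \eqref{eq:crit} for a dilate $Y$ of the proposed extremizer and read off the constant from \eqref{eq:C}. Sums over $\omega$ run through $\frac\pi2,\frac{3\pi}2,\frac{5\pi}2,\dots$, so that $\sin\omega=\pm1$.

\begin{lemma}\label{lemma:wave}
Let $0\leq y\leq2$, and let $X,Y$ be real random variables with $|Y|\leq2-y$. Then
$$\E(|X|-y)_+-\E(|Y|-y)_+\geq2\sum_\omega\frac{\cos\omega y}{\omega^2}\Re\big(\varphi_Y(\omega)-\varphi_X(\omega)\big).$$
\end{lemma}

\begin{proof}
The triangle wave has the classical Fourier series
$$T(x):=\operatorname{dist}(x,4\Z)=2\sum_\omega\frac{1-\cos\omega x}{\omega^2},$$
and $T(x)\leq|x|$, with equality on $[-2,2]$. Therefore
\begin{align*}
(|x|-y)_+=\frac{|x+y|+|x-y|}2-y&\geq\frac{T(x+y)+T(x-y)}2-T(y)\\
&=2\sum_\omega\frac{\cos\omega y}{\omega^2}(1-\cos\omega x),
\end{align*}
with equality for $|x|\leq2-y$. Take expectations at $x=X$ and at $x=Y$, and subtract.
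\end{proof}

\begin{proof}[Proof of item (1)]
Here $\beta=1$ and $Y=U$, with $K(U)=1$ and $\E|U|^\alpha=\frac1{\alpha+1}$. Let $K(X)\leq1$. With $w(y)=\alpha(\alpha-1)y^{\alpha-2}$ we have
$$|x|^\alpha=\int_0^\infty w(y)(|x|-y)_+\,dy,$$
and for $x=U$ only $y\leq1$ contributes. Integrating Lemma \ref{lemma:wave} against $w$ over $[0,1]$ thus gives
$$\E|X|^\alpha-\E|U|^\alpha\geq2\sum_\omega\frac{\sin\omega-\omega\Re\varphi_X(\omega)}{\omega^3}\int_0^1w(y)\cos\omega y\,dy .$$
Since $\alpha\geq2$, the weight $w$ is non-negative and non-decreasing. By the second mean value theorem, the integral equals $w(1)(\sin\omega-\sin\omega s)/\omega$ for some $s=s_\omega\in[0,1]$. So each term is a positive multiple of $(\sin\omega-u)(\sin\omega-v)$ with $u,v\in[-1,1]$. This product is non-negative because $\sin\omega=\pm1$.
\end{proof}

\begin{proof}[Proof of item (2)]
Here $\beta=2$. Let $Y$ be the sum of two independent copies of $U$. It has density $\frac12f_2(x/2)$, and
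$$|Y|\leq2,\qquad\varphi_Y=S^2,\qquad K(Y)=1,\qquad\E|Y|=\tfrac23 .$$
If $K(X)\leq1$, then $\Re\varphi_X(\omega)\leq\omega^{-2}=\varphi_Y(\omega)$ for every $\omega$. Lemma \ref{lemma:wave} with $y=0$ gives $\E|X|\geq\frac23$.
\end{proof}

\begin{proof}[Proof of item (3)]
Again $\beta=2$. Let $Y$ have density proportional to $f_3(x/2)$, so that $|Y|$ has density $r/2$ on $[0,2]$. Then $\E|Y|=\frac43$ and, by \eqref{eq:arch},
$$\varphi_Y(t)=\int_0^2S(r|t|)\frac r2\,dr=S(|t|)^2,\qquad K(Y)=1 .$$
If $K(X)\leq1$, then $K(\langle X,\theta\rangle)\leq1$ for every unit vector $\theta$, and item (2) gives $\E|\langle X,\theta\rangle|\geq\frac23$. Averaging over $\theta$ by \eqref{eq:arch}, we get $\E|X|\geq\frac43$.
\end{proof}

The last item needs one more inequality.

\begin{lemma}\label{lemma:sinc}
Let $a$ and $\gamma$ be as in \eqref{eq:gamma}. Then $\frac\pi2<\gamma<2$ and
$$1-S(ar)\leq(1-S(a))\,r^\gamma,\qquad r\geq0 .$$
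\end{lemma}

\begin{proof}
The inequality says that $x^{-\gamma}(1-S(x))$ attains its maximum over $x>0$ at $a$. The derivative of this function is $x^{-\gamma-2}F(x)$, where
$$F(x)=\sin x-x\cos x-\gamma(x-\sin x).$$
We have $F(0)=F(a)=0$ and, for $0<x<2\pi$,
$$F'(x)=(1-\cos x)\Big(x\cot\frac x2-\gamma\Big).$$
The function $x\cot\frac x2$ has derivative $\frac{\sin x-x}{1-\cos x}<0$ on $(0,2\pi)$. It tends to $2$ at $0$ and equals $\frac\pi2$ at $\frac\pi2$. By Rolle's theorem it takes the value $\gamma$ at some $c\in(0,a)$, whence $\frac\pi2<\gamma<2$.

It follows that $F$ increases on $[0,c]$ and decreases on $[c,2\pi]$. So $F>0$ on $(0,a)$ and $F<0$ on $(a,2\pi]$. Finally, for $x\geq2\pi$,
\[F(x)\leq\gamma+1-(\gamma-1)x<3-\pi<0.\qedhere\]
\end{proof}

\begin{proof}[Proof of item (4)]
Take $Y=\Theta$, so that $\E|Y|^\alpha=1$ and $K(Y)=\sup_{t>0}t^{\beta-1}|\sin t|$. Since $\beta\leq1$, the supremum may be restricted to $t\leq\frac\pi2$. There the logarithmic derivative is $(t\cot t-1+\beta)/t$, so the maximum is at $a$ and $K(Y)=a^\beta S(a)$.

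Let $K(X)\leq K(Y)$. Then $|\varphi_X(a\theta)|\leq S(a)$ for every unit vector $\theta$. Averaging over $\theta$ by \eqref{eq:arch} gives $\E S(a|X|)\leq S(a)$. By Lemma \ref{lemma:sinc},
$$0<1-S(a)\leq\E\big(1-S(a|X|)\big)\leq(1-S(a))\,\E|X|^\gamma .$$
Thus $\E|X|^\gamma\geq1$, and Jensen's inequality gives $\E|X|^\alpha\geq1$ for every $\alpha\geq\gamma$. The constant is $\big((2\pi)^{-\beta}a^{\beta-1}\sin a\big)^\alpha$, which is the stated value since $a=2\pi\lambda_\beta$.
\end{proof}

\section{Proof of Theorem \ref{th:structure}}\label{sec3}

For item (1) we simply remove the tail of the measure. Item (2) follows the plan of \cite{ST}, which is to find an analytic function vanishing on the support. We first discard the large frequencies, so that separation in a space of continuous functions on an interval replaces the distributional Fenchel--Rockafellar argument of \cite{ST}.

For a radial vector $Y$ we regard $\varphi_Y$ as a function of $t\geq0$. Then $\varphi_Y(t)=\E j(t|Y|)$, where $j(r)=\E\cos(r\Theta_1)$ is entire and bounded on $\R$. The standard Bessel asymptotics \cite[Appendix B]{Gr} give constants $c_d>0$ and $\theta_d$ such that
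\begin{equation}\label{eq:bessel}
r^{\frac{d-1}2}j(r)=c_d\cos(r-\theta_d)+o(1),\qquad r\to\infty .
\end{equation}
Let $X$ have law $\mu^*$, normalized so that $K(X)=1$, and put $M=\E|X|^\alpha\in(0,\infty)$.

\begin{proof}[Proof of item (1)]
By \eqref{eq:bessel}, $B=\sup_{r>0}r^\beta|j(r)|$ is finite. Take $L$ so large that $m=\mathbb P(|X|>L)\leq\frac12$, and let $Y$ be $X$ conditioned on $|X|\leq L$. Then
$$(1-m)K(Y)\leq1+BmL^{-\beta},\qquad(1-m)\E|Y|^\alpha\leq M-mL^\alpha .$$
Since $X$ is an extremizer,
$$1\leq\frac{(1+BmL^{-\beta})^\alpha(1-mL^\alpha/M)^\beta}{(1-m)^{\alpha+\beta}}\leq\exp\Big(m\Big[\frac{\alpha B}{L^\beta}-\frac{\beta L^\alpha}M+2\alpha+2\beta\Big]\Big).$$
For large $L$ the bracket is negative, which forces $m=0$.
\end{proof}

\begin{proof}[Proof of item (2)]
Choose $\Delta>0$ such that $t^\beta|\varphi_X(t)|<1$ for $t\geq\Delta$.

\textbf{Step 1.} We claim that no radial $Y$ satisfies both $\E|Y|^\alpha<M$ and $t^\beta|\varphi_Y(t)|\leq1$ on $[0,\Delta]$.

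Suppose that one does. Adding a small independent radial Gaussian preserves both properties, and makes the second hold also on $[\Delta',\infty)$ for some $\Delta'>\Delta$. On the compact interval $[\Delta,\Delta']$, the maximum of $t^\beta|\varphi_X(t)|$ is less than $1$. Hence, for small $\varepsilon>0$, the mixture with characteristic function $(1-\varepsilon)\varphi_X+\varepsilon\varphi_Y$ has $K\leq1$ and moment less than $M$. This contradicts \eqref{eq:crit}.

\textbf{Step 2.} As $Y$ runs through the radial vectors with finite moment, the pairs $(t^\beta\varphi_Y(t),\E|Y|^\alpha)$ form a convex subset of $C[0,\Delta]\times\R$. By Step 1 it misses the open convex set $\{\norm{h}_\infty<1\}\times(-\infty,M)$. The Hahn--Banach and Riesz theorems give a finite signed measure $\tau$ on $[0,\Delta]$ and a number $c\geq0$, not both zero, such that for all these $Y$
$$\int t^\beta\varphi_Y(t)\,d\tau(t)+c\,\E|Y|^\alpha\geq\norm\tau_{TV}+cM .$$
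If $c=0$, this fails for a Gaussian $Y$ with $K(Y)<1$. So we may take $c=1$. The choice $Y=r\Theta$ shows that, for $r\geq0$,
$$H(r):=r^\alpha-\psi(r)\geq0,\quad\text{where}\quad\psi(r)=\norm\tau_{TV}+M-\int t^\beta j(rt)\,d\tau(t).$$
On the other hand, $\E H(|X|)=\int t^\beta\varphi_X\,d\tau-\norm\tau_{TV}\leq0$. Thus $H(|X|)=0$ almost surely.

\textbf{Step 3.} The function $\psi$ is entire and bounded on $\R$. So $H$ is analytic on $(0,\infty)$ and tends to infinity, and its zeros can accumulate only at $0$. If they did, then $\psi(r)=r^\alpha$ along a sequence $r\downarrow0$, and $\alpha$ would be the order of the zero of $\psi$ at $0$, an integer. Then $H$ would be entire and hence identically zero, which is false. Therefore $|X|$ takes finitely many distinct values $r_k$, with probabilities $p_k>0$.

By \eqref{eq:bessel}, the mean of $\varphi_X$ over $[0,L]$ tends to $\mathbb P(X=0)$ as $L\to\infty$. Since $\varphi_X(t)\to0$, every $r_k$ is positive, and
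$$t^{\frac{d-1}2}\varphi_X(t)=c_d\sum_kp_kr_k^{-\frac{d-1}2}\cos(r_kt-\theta_d)+o(1).$$
The sum has positive mean square, so it does not tend to zero. As $t^\beta|\varphi_X(t)|\leq1$, we conclude that $\beta\leq\frac{d-1}2$.
\end{proof}

\section{Further results}\label{sec4}

Saucedo and Tikhonov suggested that the sphere remains extremal beyond their range of parameters \cite[Remark 1.7(ii)]{ST}. Theorem \ref{th:main} confirms this, and for $\beta<1$ it gives the full answer in $\R^3$.

\begin{proposition}
Let $d=3$ and $0<\beta<1$. The surface measure of $\mathbb S^2$ is an extremizer if and only if $\alpha\geq\gamma_\beta$.
\end{proposition}

\begin{proof}
It remains to treat $\alpha<\gamma$. Fix $\delta>0$ with $\delta^\alpha<1-\alpha/\gamma$. Let $X_\varepsilon$ equal $\Theta$ with probability $1-\varepsilon$ and $\delta\Theta$ with probability $\varepsilon$. Then $\E|X_\varepsilon|^\alpha=1-\varepsilon(1-\delta^\alpha)$ and $K(X_\varepsilon)=\sup_{t\geq0}|h_\varepsilon(t)|$, where
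$$h_\varepsilon(t)=t^\beta S(t)+\varepsilon t^\beta\big(S(\delta t)-S(t)\big).$$
Because $\beta<1$, these functions vanish at infinity and converge uniformly to $h_0$ as $\varepsilon\to0$, and $|h_0|$ attains its maximum only at $a$. So any points $t_\varepsilon$ maximizing $|h_\varepsilon|$ tend to $a$. Using $h_0(t_\varepsilon)\leq h_0(a)$ and $S\leq1$, we get for small $\varepsilon$
$$K(X_\varepsilon)=h_\varepsilon(t_\varepsilon)\leq a^\beta S(a)+\varepsilon a^\beta(1-S(a))+o(\varepsilon).$$
By \eqref{eq:gamma}, $(1-S(a))/S(a)=\beta/\gamma$. Hence, by \eqref{eq:C}, the ratio of the constants of $X_\varepsilon$ and $\Theta$ is at most
$$1+\varepsilon\beta\Big(\frac\alpha\gamma-1+\delta^\alpha\Big)+o(\varepsilon),$$
which is less than $1$ for small $\varepsilon>0$.
\end{proof}

\end{document}
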